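\documentclass[11pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\Mbar}{\overline M}
\newcommand{\PSL}{\mathrm{PSL}_2(\C)}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\hol}{hol}
\DeclareMathOperator{\tr}{tr}
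\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Grafting and debubbling of opers\\ with apparent singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study isomonodromic deformations of rank-2 opers with an even number $d\geq2$ of apparent singularities, that is, of branched projective structures, on a closed surface of genus $g\geq 2$.
For almost every monodromy, we prove that any two such structures are related by moving branch points, grafting and ungrafting, so that the number of branch points never has to change.
This is the branched form of the grafting conjecture for generic monodromy.
More precisely, moving branch points and grafting turn every structure into an iterated bubbling of an unbranched one.
We also show that every isomonodromic component contains arbitrarily wide grafting annuli, and that exactly one component contains a bubbling.
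The proofs rest on Stokes' theorem for the isomonodromy foliation with its transverse Goldman measure.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $S$ be a closed oriented surface of genus $g\geq 2$.
On a fixed Riemann surface, Simpson's stratum of a rank-2 flat connection records the least number of apparent singularities of an oper representing it, and one can pass to a smaller stratum by shrinking a bubble \cite{Sim10,DFT26}.
The goal of this paper is the corresponding global question, in which the monodromy is fixed and the complex structure varies:
how are the opers with given monodromy and a given number of apparent singularities related, and can their apparent singularities all be turned into bubbles?
We answer it, up to grafting, for almost every monodromy.

Section \ref{ss-setting} describes the setting, Section \ref{ss-results} contains the results, and Section \ref{ss-discussion} compares them with earlier work.

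\subsection{Isomonodromic leaves of the strata}\label{ss-setting}

\paragraph{Fixed monodromy.}
Let $\cX$ be the complex manifold of conjugacy classes of Zariski dense representations $\pi_1(S)\to\PSL$ that lift to $\mathrm{SL}_2(\C)$.
``Almost every'' refers to its Lebesgue measure class.
For $\rho\in\cX$ and even $d\geq 0$, let $\cM_{d,\rho}$ be the space of marked branched projective structures on $S$ with holonomy $\rho$ and $d$ branch points, counted with multiplicity.
Equivalently, it is the space of opers with monodromy $\rho$ and $d$ apparent singularities.
For non-elementary $\rho$ it is a non-empty complex manifold of dimension $d$ \cite{GKM00,CDF14}.
For $d<2g-2$ it is identified with the locus $Z_d(\rho)$ in Teichm\"uller space over which the flat bundle lies in the stratum labelled by $d$ \cite[Section 3.2]{DFT26}.

\paragraph{Surgeries.}
Three operations preserve the holonomy.
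A \emph{move} is a path in $\cM_{d,\rho}$; it is realized by moving branch points.
\emph{Grafting} inserts an annulus along an admissible curve and does not change $d$.
\emph{Bubbling} inserts a slit sphere along an arc and raises $d$ by $2$.

Almost every $\rho$ is purely loxodromic.
For such $\rho$, Baba proved that any two \emph{unbranched} structures are related by graftings and ungraftings \cite[Theorem 1.1]{Bab17}.
Calsamiglia, Deroin and Francaviglia deduced that, for $d\geq2$, all $d/2$-fold bubblings of unbranched structures lie in a single component of $\cM_{d,\rho}$ \cite[Section 1.1]{CDF14}.
We call it the \emph{principal component}.
The difficulty is to relate an arbitrary branched structure to it.

\subsection{Main results}\label{ss-results}

\paragraph{Classification up to grafting.}

\begin{mainthm}[Grafting theorem for branched structures]\label{thm-A}
For almost every $\rho\in\cX$ and every even $d\geq2$, each structure in $\cM_{d,\rho}$ can be transformed, by finitely many moves and graftings, into a $d/2$-fold bubbling of an unbranched structure.
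Consequently, any two structures in $\cM_{d,\rho}$ are related by moves, graftings and ungraftings.
(See Section \ref{ss-proofA}.)
\end{mainthm}

\paragraph{Grafting annuli.}
To graft, one needs an admissible curve, and Calsamiglia, Deroin and Francaviglia point out that its existence is not known in the presence of branch points \cite[Section 2.3]{CDF14}.
We show that much more is true after a move.

\begin{mainthm}[Grafting annuli in every component]\label{thm-B}
For almost every $\rho\in\cX$, every even $d\geq 2$ and every $N\geq1$, each connected component of $\cM_{d,\rho}$ contains a structure obtained by grafting $N$ times along a simple closed curve.
(See Section \ref{ss-closed}.)
\end{mainthm}

Some restriction on $\rho$ is necessary here.
Branched hyperbolic structures form unions of components, and their developing maps omit a half-plane, so they are never graftings.

\paragraph{Crossing to smaller strata.}

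\begin{maincor}[Uniqueness of the bubbling component]\label{cor-C}
For almost every $\rho\in\cX$ and every even $d\geq2$, the following hold.
\begin{enumerate}[(i)]
\item The principal component is the only component of $\cM_{d,\rho}$ that contains a bubbling.
\item Any two structures in $\cM_{d-2,\rho}$ are related by a move after one bubbling of each.
\item If $d<2g-2$, all of $Z_{d-2}(\rho)$ lies in the closure of the principal component of $Z_d(\rho)$.
\end{enumerate}
\end{maincor}

Part (i) says that a structure from which one bubble can be removed, after a move, can be debubbled completely by moves and debubblings.
Part (iii) is a form of Simpson's closure relation along an isomonodromic deformation.

\subsection{Discussion}\label{ss-discussion}

\paragraph{Earlier work.}
Gallo, Kapovich and Marden conjectured that grafting relates all unbranched structures with a given holonomy, and asked for the analogue with branch points, allowing bubbling and debubbling \cite[Section 12.1]{GKM00}.
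For quasi-Fuchsian holonomy, the unbranched case is due to Goldman \cite{Gol87}.
For the same holonomy, \cite{CDF14} proves that $\cM_{d,\rho}$ is connected for $d>0$; see also \cite{Ruf17}.
These proofs use the decomposition of the surface by the preimage of the limit circle, which has no counterpart for general $\rho$.
As in \cite{CDF14}, we count moves among the elementary operations.

Branched \emph{hyperbolic} structures have recently been studied by Lin \cite{Lin26} and by Deroin and Tholozan \cite{DT26}.
Wan \cite{Wan26} uses the family of their branch divisors to show that a set of real characters is null, which is close in spirit to our approach.
We use none of these results.

\paragraph{Method.}
We do not construct the moves in Theorem \ref{thm-B} by hand.
Instead we show that the leaves without grafting annuli fill a set of finite volume, on which one can integrate by parts.
On a closed surface we apply this to the energy of the equivariant harmonic map, using the convexity found by Toledo \cite{Tol12} and Kim, Wan and Zhang \cite{KWZ20}.
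After cutting along an admissible curve, the energy becomes infinite.
We then use a different obstruction: loxodromic holonomy at an end makes the Euler class of that end exact along the leaves, whereas this class is positive by the work of Takhtajan--Zograf \cite{TZ91} and Wolpert \cite{Wol07}.

\paragraph{What is not proved.}
We expect $\cM_{d,\rho}$ to be connected for almost every $\rho$ and $d\geq2$, that is, we expect the graftings in Theorem \ref{thm-A} to be unnecessary.
We do not prove this.
By Corollary \ref{cor-C}, it is equivalent to the statement that every component contains one bubbling.
Our argument also gives no explicit description of the null set of excluded representations.

\section{Preliminaries}

\subsection{Structures with ends}

Let $\Sigma$ be a closed oriented surface of genus $h$ with $n\geq0$ points $p_1,\dots,p_n$ removed, where $2h-2+n>0$, and put $m=3h-3+n$.
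A simple closed curve in $\Sigma$ is \emph{interior} if it is neither null-homotopic nor peripheral.
Fix \emph{exponents} $\theta=(\theta_1,\dots,\theta_n)\in(\C\setminus\R)^n$.

A \emph{structure of type $(\theta,d)$} is a branched projective structure on $\Sigma$ with $d$ branch points, whose developing map near the end $p_i$ is $z^{\theta_i}$ for some conformal coordinate $z$ of a punctured disc.
Here $d$ may be odd.
A \emph{move} is a path of such structures with constant holonomy.
Let $\cX_\theta$ be the space of classes of Zariski dense representations $\pi_1(\Sigma)\to\PSL$ with the peripheral conjugacy classes prescribed by $\theta$.
It is a complex manifold of dimension $2m$ and carries Goldman's symplectic form \cite{Gol84}.

\paragraph{Admissible curves.}
Let $\gamma$ be a smooth simple closed curve that avoids the branch points and has loxodromic holonomy.
Normalize the developing map $f$ so that the fixed points of this holonomy are $0$ and $\infty$.
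The curve is \emph{admissible} if $f$ is injective on its lift $\tilde\gamma$.
Then $c=\log f(\tilde\gamma)$ is an arc invariant under a translation $\ell$ with $\re\ell\neq0$, and the arcs $c+2\pi i j$, $j\in\Z$, are pairwise disjoint.
Grafting along $\gamma$ inserts the region between $c$ and $c+2\pi i$ in the cylinder $\C/\ell\Z$.

\begin{definition}
An \emph{$N$-annulus} is an embedded closed annulus that $\log f$ maps isomorphically onto the region of $\C/\ell\Z$ between such an arc $c$ and $c+2\pi iN$.
\end{definition}

A structure contains an $N$-annulus exactly when it is obtained by grafting $N$ times along a curve.
Admissibility of a curve and the existence of an $N$-annulus are open conditions.
We use the following facts from \cite[Sections 2, 5 and Appendix]{CDF14}.
\begin{enumerate}[(F1)]
\item All bubblings of a given structure are related by moves, and a move of a structure induces a move of its bubblings.
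\item If $\sigma'$ is a grafting of $\sigma$, then some bubbling of $\sigma$ is also a bubbling of $\sigma'$.
\item Multiple branch points can be split by a move. The structures with a multiple branch point form a nowhere dense analytic subset of $\cM_{d,\rho}$.
\end{enumerate}

\paragraph{Completions.}
An \emph{admissible multicurve} $\Gamma$ on a closed structure $\sigma$ is a union of disjoint, pairwise non-isotopic admissible curves.
The components of $S\setminus\Gamma$ are its \emph{pieces}.
We \emph{complete} a piece by attaching to each boundary curve the corresponding half of $\C/\ell\Z$, which is an infinite chain of $1$-annuli.
The result is a structure with ends, of exponents $\pm\ell/2\pi i\notin\R$.
Two ends that come from the same curve of $\Gamma$ are called \emph{paired}.

\begin{lemma}\label{lem-transfer}
Let $(\tau_s)_{s\in[0,1]}$ be a move starting at the completion of a piece of $(\sigma,\Gamma)$, and let $K\subset\tau_1$ be compact.
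By graftings along $\Gamma$ followed by a move, one can transform $\sigma$ into a structure with an admissible multicurve isotopic to $\Gamma$, such that the corresponding piece contains $K$ and has completion $\tau_1$.
The completions of the other pieces are unchanged.
\end{lemma}

\begin{proof}
At each end of $\tau_s$, choose $\log f_s$ continuously in $s$.
It identifies a neighborhood of that end with a neighborhood of an end of the fixed cylinder $\C/\ell\Z$.
By compactness there is $N$ such that, for all $s$, this neighborhood contains the part of the chain beyond the $N$-th annulus.
We may assume that for $s=1$ these parts avoid $K$.
Remove them from $\tau_s$.
For $s=0$ what remains is a piece of the structure obtained by grafting $2N$ times along $\Gamma$.
For every $s$ we can reglue it to the other pieces by means of $\log f_s$, and the holonomy stays constant.
\end{proof}

\subsection{Opers on stable curves}\label{ss-opers}

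Fix $d\geq1$ and put $r=n+d$.
We work in orbifold charts of the moduli space $\Mbar_{h,r}$ of stable curves $(C,p_1,\dots,p_n,x_1,\dots,x_d)$, with open part $M_{h,r}$.

We write opers locally as $y''=Vy$.
On a stable curve we consider the opers for which
\[
V=\frac{\theta_i^2-1}{4z^2}+O(z^{-1})\ \text{ at }p_i,\qquad
V=\frac{3}{4z^2}+\frac{\nu_j}{z}+V_{j,0}+O(z)\ \text{ at }x_j,
\]
and which have at most double poles at the nodes, with the same leading coefficient on both branches.
They form a torsor under $H^0(\omega_C^2(\sum p_i+\sum x_j))$.
The corresponding $H^1$ vanishes, so they form a holomorphic affine bundle $\cO\to\Mbar_{h,r}$.
Fix a K\"ahler form $\omega$ on its projective completion.
The points $x_j$ are apparent singularities on the analytic subset
\begin{equation}\label{eq-apparent}
\nu_j^2=V_{j,0},\qquad j=1,\dots,d.
\end{equation}

\paragraph{Leaves.}
Let $\cP\subset\cO$ be the set of solutions of \eqref{eq-apparent} with smooth curve and Zariski dense holonomy.
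These are the structures of type $(\theta,d)$ with labelled simple branch points.
Let $\widetilde\cP$ be its pull-back to the Teichm\"uller space of $r$-pointed curves.
By the Ehresmann--Thurston principle, the holonomy $\hol\colon\widetilde\cP\to\cX_\theta$ and the $d$ critical values of the developing map are local holomorphic coordinates; cf.\ \cite[Appendix]{CDF14}, \cite{Bil22}.
A \emph{leaf} is a component of a fibre of $\hol$, or its image in $\cP$.
Changing the $j$-th critical value amounts to regluing a disc around $x_j$ by $\zeta^2\mapsto\zeta^2+\epsilon$.
This is the Schiffer variation at $x_j$: it pairs with a quadratic differential $\varphi$ to a non-zero multiple of $\varphi(x_j)$.

Let $\Omega$ be the pull-back of Goldman's form to $\cP$.
The positive form $|\Omega^m|^2$ proportional to $\Omega^m\wedge\overline\Omega{}^m$ is an invariant transverse measure for the leaves.

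\paragraph{Charts.}
Near a stable curve we use the following coordinates on $\Mbar_{h,r}$.
The $j$-th node is opened to a \emph{neck} $\{zz'=t_j,\ |z|,|z'|<1\}$ of length $M_j=-\log|t_j|\geq1$.
The remaining coordinates $s_a$ are Schiffer parameters: along a small circle $c_a$ around a generic smooth point, with coordinate $\zeta$, we put $w=\zeta^2/2$ and reglue by $w\mapsto w+s_a$.
Put $P_a=\oint_{c_a}V\,dw$, with $V$ written in the coordinate $w$.
On a neck, in the coordinate $w=\log z$, we have
\begin{equation}\label{eq-neck}
V=\kappa_j+a_j(z)+b_j(z'),\qquad a_j(0)=b_j(0)=0,
\end{equation}
with $a_j,b_j$ holomorphic.
Write $\kappa_j=\vartheta_j^2/4$.
Then $(s,t,P,\kappa)$ are holomorphic coordinates on $\cO$, also where some $t_j$ vanish.
A \emph{chart} will mean a relatively compact subset of such a coordinate domain.

\begin{lemma}\label{lem-darboux}
On $\cP$, the form $\Omega$ is a linear combination with constant coefficients of the forms $dP_a\wedge ds_a$ and $d\kappa_j\wedge d\log t_j$.
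\end{lemma}

This is a variant of formulas of Iwasaki \cite{Iwa92} and Kawai \cite{Kaw96}.
We prove it in Appendix \ref{app}.

\section{Degeneration of opers and grafting annuli}

In this section we show that an oper which degenerates must contain a wide grafting annulus, unless it degenerates in a very special way.
Let $\cT_N\subset\cP$ be the set of structures that have loxodromic holonomy along every interior curve and contain no $N$-annulus with interior core.
Put $\Theta=\Z\cup\bigcup_i(\pm\theta_i+\Z)$.

\begin{proposition}\label{prop-tight}
\begin{enumerate}[(i)]
\item The set $\cT_N$ is relatively compact in $\cO$.
\item For each chart there is a constant $A$ such that, on $\cT_N$, every neck satisfies $\dist(\vartheta_j,\Theta)\leq A/M_j$. If the core of the neck is interior, then $\dist(\vartheta_j,\Z)\leq A/M_j$.
\end{enumerate}
\end{proposition}

\subsection{Large potentials}

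Suppose that $\sigma_k\in\cP$ leaves every compact subset of $\cO$.
After passing to a subsequence, the pointed curves $C_k$ converge to a stable curve $C_\infty$, and
\[
V_k=V_k^0+R_k^2\varphi_k,\qquad R_k\to+\infty .
\]
Here $V_k^0$ is bounded in $\cO$, and $\varphi_k$ converges to a non-zero $\varphi\in H^0(\omega_{C_\infty}^2(\sum p_i+\sum x_j))$.
At a node, $\varphi=(a^2+O(z))\,dw^2$ with the same $a^2$ on both branches.
We call the node a \emph{double pole} if $a\neq0$.

\begin{lemma}\label{lem-transversal}
There are $\delta>0$ and, for large $k$, smooth simple closed curves $\gamma_k\subset C_k$ with the following properties.
\begin{enumerate}[(a)]
\item They lie in the union of the necks at the double poles and a fixed compact set of smooth unmarked points where $\varphi\neq0$.
\item In the flat metric $|\varphi_k|$, they have uniformly bounded curvature and embedded collars of uniform width.
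\item A branch of $\sqrt{\varphi_k}$ satisfies $\re\sqrt{\varphi_k}(\gamma_k')\geq\delta\,|\sqrt{\varphi_k}(\gamma_k')|$.
\end{enumerate}
\end{lemma}

\begin{proof}
If some double pole has $a\notin\R$, take a fixed small circle around it.

If $\varphi$ is non-zero on a component without double poles, it is integrable there.
By Masur's theorem \cite{Mas86}, the directions of its closed regular geodesics are dense.
Take one that is not vertical and avoids the marked points and the nodes.

In the remaining case, every double pole has real $a$, and every component on which $\varphi\neq0$ contains one.
Horizontal trajectories are radial near these poles.
A trajectory issuing from a double pole is not recurrent, so all but finitely many of them end at a double pole and meet no zero, marked point or other node \cite[Chapter III]{Str84}.
Choose one such trajectory for each branch of each double pole.
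Together with the necks, they form a train track in which every train path can be continued.
It therefore has a closed train path, and hence non-zero integral weights satisfying the switch conditions.

Draw the corresponding numbers of parallel trajectories outside fixed small neighborhoods of the double poles.
In each neck, join their endpoints by disjoint arcs that are straight in the coordinate $w$, and round the corners.
The slopes of these arcs tend to zero and their mutual distances are bounded below.
Moreover $\varphi_k$ is uniformly close to $a^2dw^2$ along them.
Any component of the resulting multicurve satisfies (a)--(c).
\end{proof}

The next step is a standard WKB cone argument; compare \cite{Dum17}.

\begin{proof}[Proof of Proposition \ref{prop-tight}(i)]
We show that $\sigma_k$ contains an $N$-annulus with interior core for large $k$.
Drop the index $k$ from $R_k$ and $\gamma_k$.
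On a collar of $\gamma$, use the flat coordinate $\zeta=\int\sqrt{\varphi_k}$.
By (a), the oper becomes $y''=(R^2+O(1))y$, uniformly.
Shrink the collar, uniformly in $k$, so that it is foliated by closed curves $\zeta(s)$ with $|\zeta'|=1$ and $\re\zeta'\geq\delta/2$.
Along such a curve, $y'/y=R(1+v)$ satisfies
\[
\frac{dv}{ds}=-R\,\zeta'(s)\,(2v+v^2)+O(R^{-1}).
\]
For large $R$ this vector field points strictly inward along the circle $|v|=R^{-1/2}$.
The return map is a M\"obius transformation, so it is loxodromic, with attracting fixed point in that disc.
Hence the corresponding eigensolution $y_+$ of the monodromy satisfies $y_+'/y_+=R(1+o(1))$ on the whole collar.
Reversing the orientation, the other eigensolution satisfies $y_-'/y_-=-R(1+o(1))$.
So $f=y_+/y_-$ satisfies
\[
d\log f=2R\,(1+o(1))\,d\zeta .
\]

It follows that $|f|$ is strictly increasing along $\tilde\gamma$, so $\gamma$ is admissible.
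The translation length of its holonomy tends to infinity, so $\gamma$ is interior.
From each point of $\gamma$, follow the level curve of $|f|$ until $\arg f$ has increased by $2\pi N$.
These arcs have length $O(N/R)$ and are uniformly transverse to $\gamma$.
By (b) they sweep out an embedded annulus, which is an $N$-annulus.
\end{proof}

\subsection{Long necks}

\begin{proof}[Proof of Proposition \ref{prop-tight}(ii)]
Drop the index $j$.
In a chart, $\vartheta$ and the functions in \eqref{eq-neck} are bounded.
So it suffices to consider a neck with $M$ large and $\dist(\vartheta,\Z)\geq A/M$, where $A\geq 20\pi N$.

Work in the Banach algebra of Laurent series in $z$ that converge absolutely on the closed middle third of the neck.
There $\varepsilon=V-\kappa$ has norm $O(e^{-M/3})$, and the operators $\partial_w\pm\vartheta$ have inverses of norm at most $M$.
The substitution $y'/y=\pm\vartheta/2+v$ gives
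\[
(\partial_w\pm\vartheta)v=\varepsilon-v^2 .
\]
By the contraction principle, each of these two equations has a solution of norm $O(Me^{-M/3})$.
The ratio $f$ of the two corresponding solutions of the oper satisfies
\[
d\log f=\bigl(\vartheta+O(Me^{-M/3})\bigr)dw=\vartheta\,(1+o(1))\,dw .
\]
So the holonomy of the core is $f\mapsto e^{2\pi i\vartheta^*}f$ with $|\vartheta^*-\vartheta|=O(Me^{-M/3})$.
In particular $\vartheta^*\notin\Z$, and the core is not null-homotopic in $\Sigma$.
If it is peripheral, then $\vartheta^*\in\Theta$, and the estimate holds.

Suppose that the core is interior, so that $\vartheta^*\notin\R$.
The map $\log f$ is injective on the lift of the middle third.
Its image contains a straight strip parallel to $i\vartheta^*$, of width $M|\vartheta|/4\geq5\pi N$.
A line $c$ in this direction is at distance at most $2\pi N$ from $c+2\pi iN$.
Thus the neck contains an $N$-annulus, which is excluded on $\cT_N$.
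\end{proof}

\section{Integration over the leaves without grafting annuli}

Assume $m\geq1$.
Let $F_N\subset\cP$ be the union of the leaves that are entirely contained in $\cT_N$.
It is a Borel set: the union of the leaves that meet an open set is open, and the condition on the holonomy is a countable intersection of open conditions.
In the local product coordinates, $F_N$ is the product of a subset of $\cX_\theta$ with a polydisc.
Hence, if $F_N$ is null, so is the set of holonomies of its marked points.

For a $2$-form $\beta$ along the leaves, put
\[
\langle\beta\rangle=\int_{F_N}\beta\wedge\omega^{d-1}\wedge|\Omega^m|^2 .
\]
For a real $1$-form $a$ along the leaves, let $|a|^2$ be the non-negative $(1,1)$-form it defines, normalized by $|du|^2=du\wedge d^cu$.
The Cauchy--Schwarz inequality reads $\langle a\wedge b\rangle^2\leq\langle|a|^2\rangle\langle|b|^2\rangle$.

\begin{lemma}[Finite volume]\label{lem-volume}
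We have $\langle\omega\rangle<\infty$.
Moreover, there are smooth compactly supported functions $\chi_R\colon M_{h,r}\to[0,1]$, increasing to $1$ as $R\to\infty$, with $\langle|d\chi_R|^2\rangle\to0$.
\end{lemma}

\begin{proof}
By Proposition \ref{prop-tight}(i), finitely many charts cover $F_N$, and we work in one of them.
By Lemma \ref{lem-darboux}, the form $\omega^d\wedge|\Omega^m|^2$ is bounded by a constant times a finite sum of terms $|\xi|^2$.
Here each $\xi$ is a wedge product of $2m+d$ of the forms
\[
ds_a,\quad dP_a,\quad d\kappa_j,\quad dt_j,\quad d\log t_j,
\]
in which $d\log t_j$ occurs only together with $d\kappa_j$.

Consider the projection to the $2m+d$ coordinates that occur in $\xi$.
The set \eqref{eq-apparent} is analytic in a neighborhood of the closure of the chart.
Hence the number of isolated points in the fibres of this projection is uniformly bounded \cite[Section 3]{BM88}.
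By the area formula, $\int_{F_N}|\xi|^2$ is at most a constant times the integral of $|\xi|^2$ over the projection of $F_N$.

By Proposition \ref{prop-tight}(ii), $\kappa_j$ lies within $O(1/M_j)$ of a finite set.
So a factor $d\kappa_j\wedge d\log t_j$ contributes at most a constant times $\int_1^\infty M^{-2}dM<\infty$.
The other coordinates are bounded.
This proves $\langle\omega\rangle<\infty$.

Let $M=-\log\|s\|$, where $s$ is the canonical section of the line bundle of the boundary divisor of $\Mbar_{h,r}$, with a smooth metric for which $M>0$.
In a chart, $M-\sum M_j$ is smooth.
Put $\chi_R=\chi(M/R)$, where $\chi$ is smooth and non-increasing, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$.
Then $|d\chi_R|^2$ is supported in $\{M\leq2R\}$ and is bounded by a constant times $R^{-2}(\omega+\sum|d\log t_j|^2)$.
Repeat the estimate above.
Now at most one factor $d\log t_j$ occurs without $d\kappa_j$, and it contributes $O(R)$.
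Therefore $\langle|d\chi_R|^2\rangle=O(R^{-1})$.
\end{proof}

\begin{lemma}[Stokes' formula]\label{lem-stokes}
Let $a$ be a measurable real $1$-form along the leaves of $F_N$, smooth on each leaf.
Suppose that, over each compact subset of $M_{h,r}$, the form $a$ is bounded and $da\wedge\omega^{d-1}$ is bounded below by a multiple of $\omega^d$.
Then
\[
\langle\chi_R^2\,da\rangle=-2\langle\chi_R\,d\chi_R\wedge a\rangle .
\]
\end{lemma}

\begin{proof}
Take a partition of unity $\{\psi_i\}$ on $M_{h,r}$ subordinate to small charts, and lift each $\psi_i$ to a compactly supported function on Teichm\"uller space.
For $\rho\in\cX_\theta$, the fibre $\hol^{-1}(\rho)$ is closed in the pull-back of $\cO$ to Teichm\"uller space.
Indeed, \eqref{eq-apparent} is a closed condition, and an irreducible representation is determined by its character.
The leaves of $F_N$ form a union of components of this fibre.
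By Proposition \ref{prop-tight}(i), the lift of $\psi_i$ has compact support on this union.
So the integral of $d(\psi_i\chi_R^2\,a\wedge\omega^{d-1})$ over it vanishes.

Integrate over $\rho$ with respect to Goldman's volume, and sum over the finitely many relevant $i$.
The terms containing $d\psi_i$ are integrable by Lemma \ref{lem-volume}, and they cancel.
\end{proof}

\section{Existence of admissible curves}

\subsection{Closed surfaces}\label{ss-closed}

Let $\Sigma=S$ and let $d\geq2$ be even.
For a marked Riemann surface $C$ and $\rho\in\cX$, let $E(C,\rho)$ be the energy of the unique $\rho$-equivariant harmonic map $\widetilde C\to\mathbb H^3$.
It is invariant under the mapping class group, so it defines a function on $\cP$.
We need three of its properties.
\begin{itemize}
\item It is real analytic, by the analytic implicit function theorem; see \cite{Sle22}.
\item If $\rho$ has a loxodromic element, then $E>0$, and $\log E(\cdot,\rho)$ is $2$-Lipschitz for the Teichm\"uller metric. This holds because a $K$-quasiconformal change of the domain changes energies by a factor at most $K$.
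\item The function $1/E(\cdot,\rho)$ is plurisuperharmonic \cite[Theorem 0.1]{KWZ20}. That theorem concerns unique harmonic maps to targets of non-positive Hermitian sectional curvature. Its proof is an integration by parts on the domain and applies unchanged to equivariant maps, as does that of \cite{Tol12}.
\end{itemize}
For $u=\log E$, the last property says that along the leaves
\begin{equation}\label{eq-KWZ}
dd^cu\geq|du|^2 .
\end{equation}

\begin{lemma}\label{lem-connected}
The space $\cP$ is connected.
\end{lemma}

The proof is in Appendix \ref{app}.

\begin{lemma}\label{lem-nonconstant}
The set of points of $\cP$ at which the leafwise differential of $E$ vanishes is null.
\end{lemma}

\begin{proof}
By analyticity and Lemma \ref{lem-connected}, it suffices to find one leaf on which $E$ is not constant.
Graft a Fuchsian uniformizing structure $N$ times along a closed geodesic, and add $d/2$ bubbles away from the grafted annulus.
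By (F1)--(F3), the resulting structures lie on one leaf of $\cP$, for all $N$ and suitable labellings.
They contain conformal annuli whose moduli tend to infinity and whose cores have a fixed translation length $\ell>0$.
An equivariant map has energy at least $\ell^2\mu/2$ on such an annulus of modulus $\mu$.
So $E$ is unbounded on this leaf.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-B}]
By \eqref{eq-KWZ} and Lemma \ref{lem-stokes}, applied to $a=d^cu$,
\[
\langle\chi_R^2|du|^2\rangle\leq\langle\chi_R^2\,dd^cu\rangle
=-2\langle\chi_R\,d\chi_R\wedge d^cu\rangle
\leq2\langle|d\chi_R|^2\rangle^{1/2}\langle\chi_R^2|du|^2\rangle^{1/2}.
\]
The left side is finite, so it is at most $4\langle|d\chi_R|^2\rangle$, which tends to $0$ by Lemma \ref{lem-volume}.
Thus the leafwise differential of $E$ vanishes almost everywhere on $F_N$.
By Lemma \ref{lem-nonconstant}, $F_N$ is null.

Almost every $\rho$ is purely loxodromic and is not the holonomy of a point of any $F_N$, for any even $d$.
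For such $\rho$, every leaf contains an $N$-annulus.
By (F3), every component of $\cM_{d,\rho}$ contains the image of a leaf.
\end{proof}

\subsection{Surfaces with ends}

Now let $n\geq1$, $m\geq1$ and $d\geq1$.
Suppose that some of the ends are grouped in disjoint pairs, and that paired ends have the same value of $|\im\theta_i|$.

\begin{definition}
The exponents are \emph{generic} if every relation $\sum\epsilon_i|\im\theta_i|=0$ with $\epsilon_i\in\{0,\pm1\}$ has $\epsilon_i=0$ at the unpaired ends and opposite coefficients at paired ends.
\end{definition}

\begin{proposition}\label{prop-ends}
If the exponents are generic, then $F_1$ is null.
Hence there is a null subset of $\cX_\theta$ with the following property.
If $\rho$ lies outside it and is loxodromic on all interior curves, then every structure of type $(\theta,d)$ with holonomy $\rho$ can be moved to one with an admissible interior curve.
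\end{proposition}

Let $J$ consist of $p_1$ and, if $p_1$ is paired, of its partner.
Let $\mathcal N$ be the tensor product of the tangent lines at the points of $J$.
It is a line bundle on the moduli space $\Mbar_{h,n}$ \emph{in which the branch points are forgotten}.
Fix a smooth metric on $\mathcal N$, with unit circle bundle $\mathbb S$ and connection form $\mathfrak a_0$.
Let $\eta$ be the Chern form of the dual metric, a constant multiple of $d\mathfrak a_0$.
We pull all of these back to $\cO$.

\begin{lemma}[The Euler class is exact along the leaves]\label{lem-euler}
There is a real $1$-form $\alpha$ along the leaves of $F_1$, bounded with respect to $\omega$, such that $d\alpha=\eta$ on each leaf.
\end{lemma}

\begin{proof}
\emph{Step 1: a flat bundle on $\mathbb S$.}
The solutions of the oper form a rank-2 local system with the Wronskian pairing $W$.
Its monodromy around the $x_j$ is $-1$.
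We only consider norms, so signs play no role and paths may be moved across the $x_j$.

For $p\in J$, let $\Lambda_p$ be the eigenline of the local monodromy at $p$ whose eigenvalue has modulus $\lambda=e^{\pi|\im\theta_1|}>1$.
It is a local system on the circle of tangent directions at $p$.
The norms on $\bigotimes_{p\in J}\Lambda_p$ form a flat $\R_{>0}$-bundle over the product of these circles.
Its holonomy is the same around each circle, so it descends to a flat bundle on the fibre of $\mathbb S$.
Along a leaf the monodromy is constant, so we obtain a flat bundle $\mathbb L$ over the whole restriction of $\mathbb S$ to the leaf.

A section of $\mathbb L$ has a logarithmic covariant derivative, which is a closed real $1$-form.
Call the section \emph{homogeneous} if this form restricts to a constant multiple $c\,d\phi$ of the angle form on each fibre.
Necessarily $|c|=\log\lambda/2\pi\neq0$, and $c$ is the same for all homogeneous sections.
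A norm given along a local section $\xi$ of $\mathbb S$ extends uniquely to a homogeneous one.
The ratio of two homogeneous norms is a function on the base.

\emph{Step 2: reference norms.}
Let $\sigma_*$ be a point of the closure $\overline{F_1}$ in $\cO$, which is compact.
Near its image in $\Mbar_{h,n}$, choose a coordinate $z$ at each $p\in J$.
Choose a small circle $|z|=\epsilon$ that avoids the images of the $x_j$, and let $b_p$ be the point $z=\epsilon$.
The positive real directions define a smooth section $\xi$ of $\mathbb S$.

Radial transport identifies $\Lambda_p$ with an eigenline of the monodromy around the circle, based at $b_p$.
This monodromy is a continuous matrix on a neighborhood of $\sigma_*$ in $\overline{F_1}$, and its eigenvalues have distinct moduli $\lambda^{\pm1}$.
So the Euclidean norm of $(y,y')$ at $b_p$ defines a norm along $\xi$.
We call its homogeneous extension a \emph{reference norm}.
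Two reference norms differ by transport along paths in the smooth unmarked part of the limit curve.
Their ratio is therefore locally bounded near each point of $\overline{F_1}$ where both are defined.

\emph{Step 3: parallel norms.}
We claim that near $\sigma_*$ there is a norm along $\xi$ that is parallel along the leaves and comparable to the reference norm.

For $p\in J$, let $C_p$ be the component of the curve of $\sigma_*$ that contains $b_p$.
It survives when the $x_j$ are forgotten.
Let $G_p$ be the monodromy group of $\sigma_*$ on the complement in $C_p$ of the marked points and nodes.
Let $e^+$ span $\Lambda_p$ at $\sigma_*$, and let $e^-$ span the other eigenline.

Suppose that some loop $\delta$ in $C_p$ satisfies $W(e^+,\delta e^+)\neq0$.
The loop persists on nearby curves, and $\|e\|^2=|W(e,\delta e)|$ defines a norm on $\Lambda_p$.
It is parallel, because it is defined by the monodromy.
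It is comparable to the Euclidean norm, by continuity.
If instead $W(e^-,\delta e^-)\neq0$, we obtain such a norm on the other eigenline, and take the dual norm on $\Lambda_p$.
This proves the claim if none of the groups $G_p$, $p\in J$, is diagonal in its basis $e^\pm$.

Suppose that $G_p$ is diagonal.
Consider small loops around the marked points and nodes of $C_p$.
On a nearby surface $\Sigma$, each is null-homotopic, peripheral or interior.
At $\sigma_*$, the null-homotopic loops have eigenvalues $\pm1$, and so do the interior ones, by Proposition \ref{prop-tight}(ii).
The product of the eigenvalues of all these loops on the invariant line $\C e^+$ has modulus $1$.
This gives a relation $\sum\pm|\im\theta_i|=0$ over the ends that lie on $C_p$ once the $x_j$ are forgotten, and $p$ is one of them.

By genericity, $p$ has a partner $p'$ on $C_p$, and it occurs with the opposite sign.
So $\Lambda_{p'}$ is the other invariant line.
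Hence the Wronskian, after transport along a path from $b_p$ to $b_{p'}$ in $C_p$, is non-zero on $\Lambda_p\otimes\Lambda_{p'}$.
Its absolute value is the required norm.

\emph{Step 4: gluing.}
Cover $\overline{F_1}$ by finitely many such neighborhoods, with sections $\xi_i$ and homogeneous extensions $\|\cdot\|_i$ of the parallel norms.
The logarithmic derivative of $\|\cdot\|_i$ is $c\,d\phi_i$, where $\phi_i$ is the angle from $\xi_i$.
Take a subordinate partition of unity $\{\psi_i\}$, smooth on $\cO$.
The logarithmic derivative of $\prod\|\cdot\|_i^{\psi_i}$ is the closed form
\[
c\sum_i\psi_i\,d\phi_i+\sum_i\log\frac{\|\cdot\|_i}{\|\cdot\|_{i_0}}\,d\psi_i ,
\]
where $i_0$ is any index with $\psi_{i_0}\neq0$ at the point considered.
The logarithms are bounded by Steps 2 and 3.
Divide by $c$ and subtract $\mathfrak a_0$.
The result descends to the leaves, is bounded, and has differential $-d\mathfrak a_0$.
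A constant multiple of it is $\alpha$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-ends}]
By Lemmas \ref{lem-stokes}, \ref{lem-euler} and \ref{lem-volume},
\begin{equation}\label{eq-eta}
\langle\chi_R^2\,\eta\rangle=-2\langle\chi_R\,d\chi_R\wedge\alpha\rangle\longrightarrow0 .
\end{equation}

The hyperbolic metric defines a canonical coordinate $\zeta$ at each cusp, up to rotation, and hence a norm on the cotangent line.
Its Chern form is $\frac43$ times the Takhtajan--Zograf form of that cusp, which is a K\"ahler form on $M_{h,n}$ \cite{TZ91}, \cite[Section 3]{Wol07}.
Thus
\[
\eta_+=\eta+dd^cu
\]
is a K\"ahler form on $M_{h,n}$, where $u$ is a constant multiple of the logarithm of the ratio of the two norms.

The function $u$ is bounded.
Indeed, let $z$ be a local coordinate on a unit disc at $p$, for a family near a stable curve.
The Schwarz lemma gives $|d\zeta/dz|\leq1$ at $p$.
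The hyperbolic metrics converge along $|z|=\frac12$, so a horoball $\{|\zeta|<c_0\}$ of uniform size lies in $\{|z|<\frac12\}$.
The Schwarz lemma then bounds $|dz/d\zeta|$ as well.

Normalize $u\geq0$.
Since $dd^cu\geq-\eta$, we have $dd^c(u^2)\geq2|du|^2-A\omega$ on $F_1$ for some constant $A$.
Lemma \ref{lem-stokes} gives
\[
2\langle\chi_R^2|du|^2\rangle\leq A\langle\omega\rangle+4\sup u\cdot\langle|d\chi_R|^2\rangle^{1/2}\langle\chi_R^2|du|^2\rangle^{1/2}.
\]
Hence $\langle|du|^2\rangle<\infty$, and so $\langle\chi_R^2\,dd^cu\rangle=-2\langle\chi_R\,d\chi_R\wedge d^cu\rangle\to0$.
With \eqref{eq-eta} and monotone convergence, this gives $\langle\eta_+\rangle=0$.

Since $m\geq1$, there is a quadratic differential with at most simple poles at the $p_i$ that does not vanish at $x_1$.
So the Schiffer variation at $x_1$ is a non-zero tangent vector to $M_{h,n}$, and $\eta_+\wedge\omega^{d-1}$ is strictly positive on every leaf.
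Therefore $F_1$ is null.
The last assertion follows by first splitting multiple branch points.
\end{proof}

\section{Relation to the bubbling surgery}

The proof of Theorem \ref{thm-A} has three steps.
\begin{enumerate}[(1)]
\item \emph{Cutting.} Theorem \ref{thm-B} and Proposition \ref{prop-ends} let us enlarge an admissible multicurve until every piece containing a branch point is a pair of pants.
\item \emph{Transport.} On a pair of pants, all structures with given holonomy and type lie in one linear system. This lets us push a branch point across any boundary curve.
\item \emph{Debubbling.} Once two branch points lie in the same pair of pants, the linear system contains a bubbling.
\end{enumerate}

\subsection{Pairs of pants}

\begin{lemma}\label{lem-pants}
Let $\tau$ be a structure of type $(\theta,d)$ on the thrice-punctured sphere, with irreducible holonomy.
\begin{enumerate}[(i)]
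\item If $d\geq2$, then $\tau$ can be moved to a bubbling.
\item If $d=1$ and $p$ is an end, then $\tau$ can be moved to a structure with an admissible curve that separates $p$ and the branch point from the other two ends.
\end{enumerate}
\end{lemma}

\begin{proof}
Extend the flat $\PP^1$-bundle of the holonomy to a ruled surface $\mathbf P\to\PP^1$ as follows.
Near $p_i$ it has coordinates $(z,y)$ in which a section $y(z)$ has developing map $z^{\theta_i}y(z)$.
Call the six points $z=0$, $y\in\{0,\infty\}$ \emph{singular}.
The structures with the given holonomy and exponents are exactly the sections of $\mathbf P$ that avoid the singular points.

The covariant derivative of a section $s$ is a section of $K_{\PP^1}(p_1+p_2+p_3)$ tensored with the normal bundle of $s$.
It is non-zero because the holonomy is irreducible.
Its divisor has degree $1+s^2$.
Away from the $p_i$ this is the branch divisor.
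Its order at $p_i$ is the order of the zero or pole of $y(z)$, since $\theta_i\notin\Z$.
In particular $s^2\geq-1$ for all sections, so $\mathbf P$ is the Hirzebruch surface $\mathbb F_0$ or $\mathbb F_1$.

For each $d'\geq0$ with $d'\equiv d\pmod 2$, the sections with $s^2=d'-1$ form a non-empty Zariski open subset of a linear system.
For $d'\geq1$ this system has no base points.
For $d'=0$ it consists of one section, which avoids the singular points because its divisor has degree $0$.
Hence the structures of type $(\theta,d')$ with the given holonomy form a non-empty connected space.
For (i), bubble a structure of type $(\theta,d-2)$ and use connectedness.

For (ii), the sections with $s^2=0$ form a pencil of disjoint curves on $\mathbb F_0$.
Consider the member through the singular point $y=0$ over $p$.
Its divisor has degree $1$, so it equals $p$.
This member is therefore an unbranched structure in which the exponent at $p$ has been raised by $1$.
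The new exponent is not real, so a small circle around $p$, in the normal coordinate, is admissible.
For the nearby members of the pencil this curve remains admissible, and it encloses their branch point.
\end{proof}

\subsection{Generic holonomy}

\begin{lemma}\label{lem-generic}
Almost every $\rho\in\cX$ has the following properties.
\begin{enumerate}[(i)]
\item It is purely loxodromic and satisfies the conclusion of Theorem \ref{thm-B}.
\item Let $Y$ be a piece of a non-empty multicurve whose components are essential and pairwise non-isotopic. Then $\rho|_Y$ is Zariski dense.
\item If $Y$ is not a pair of pants, then $\rho|_Y$ satisfies the conclusion of Proposition \ref{prop-ends} for all $d\geq1$ and all exponents compatible with $\rho|_Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
There are countably many multicurves $\Gamma$ up to isotopy, so fix one.
Zariski density on every piece is a Zariski open condition on the irreducible variety $\cX$, and it holds at Fuchsian points.
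This gives (ii).

At an irreducible representation of a surface with boundary, the boundary traces are independent local functions.
Representations of the pieces with matching loxodromic boundary classes can be glued.
Hence, at almost every $\rho$, restriction to $Y$ is a submersion onto the space of representations of $\pi_1(Y)$ whose paired boundary curves have equal traces up to sign.
Moreover, the traces of the curves of $\Gamma$ are independent local functions.

It follows that, for almost every $\rho$, the translation lengths of these curves satisfy no non-trivial integral linear relation.
All compatible exponents are then generic, and there are countably many of them.
The exceptional set of Proposition \ref{prop-ends}, as $\theta$ varies, is measurable by its definition, and it is null for each generic $\theta$.
Fubini's theorem and the submersion property give (iii).
\end{proof}

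\subsection{Proof of the main theorem}\label{ss-proofA}

Fix $\rho$ as in Lemma \ref{lem-generic}.
Say that $\sigma'$ is \emph{reachable} from $\sigma$ if it is obtained from $\sigma$ by finitely many moves and graftings.

\begin{theorem}\label{thm-debubble}
Let $d\geq2$ be even.
From every $\sigma\in\cM_{d,\rho}$ one can reach a bubbling of a structure in $\cM_{d-2,\rho}$.
\end{theorem}

\begin{proof}
Consider the pairs $(\sigma',\Gamma)$ in which $\sigma'$ is reachable from $\sigma$ and $\Gamma$ is an admissible multicurve on $\sigma'$.
Call a pair \emph{maximal} if $\Gamma$ has the largest possible number of components.
This number is at most $3g-3$, and it is positive by Theorem \ref{thm-B}.

In a maximal pair, every piece that contains a branch point is a pair of pants.
Otherwise, by Lemma \ref{lem-generic}(iii), its completion could be moved to a structure with an admissible interior curve.
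Lemma \ref{lem-transfer} would then give a reachable structure on which this curve can be added to $\Gamma$.

Suppose that some piece of a maximal pair contains at least two branch points, counted with multiplicity.
By Lemma \ref{lem-pants}(i), its completion can be moved to a bubbling.
Apply Lemma \ref{lem-transfer} with $K$ a neighborhood of the closed bubble.
This proves the theorem in that case.

Otherwise, choose a shortest chain of adjacent pieces that joins two pieces containing branch points.
The first piece is a pair of pants with a single branch point $x$.
Let $\gamma$ be a curve of $\Gamma$ between the first and second pieces.
By Lemmas \ref{lem-pants}(ii) and \ref{lem-transfer}, we reach a structure in which the first piece contains an admissible curve $\gamma'$, isotopic to $\gamma$, with $x$ between $\gamma$ and $\gamma'$.
Replace $\gamma$ by $\gamma'$.
The new pair is maximal, and $x$ now lies in the second piece.
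That piece is therefore a pair of pants, and the chain has become shorter.
After finitely many steps, two branch points lie in the same piece.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-A}]
If $\sigma''$ is reachable from $\sigma'$, then the bubblings of $\sigma''$ are reachable from those of $\sigma'$.
This follows from (F1), since before each grafting we can place the bubble away from the grafting curve.
Theorem \ref{thm-debubble} and induction on $d$ now give the first assertion.
All $d/2$-fold bubblings of unbranched structures lie in the principal component, which gives the second.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-C}]
By (F1) and (F2), a move or a grafting of $\sigma\in\cM_{d-2,\rho}$ does not change the component of $\cM_{d,\rho}$ that contains the bubblings of $\sigma$.
By Theorem \ref{thm-A} for $d\geq4$, and by definition for $d=2$, this is the principal component.
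This proves (i) and (ii).

For (iii), let the bubbling arc shrink to a point.
The surgery then replaces a disc surrounded by an annulus whose modulus tends to infinity.
So the complex structure of the bubbling converges to that of $\sigma$.
\end{proof}

\appendix
\section{Proofs of technical lemmas}\label{app}

\begin{proof}[Proof of Lemma \ref{lem-darboux}]
Write the oper as the flat connection $d-B$, where locally
\[
B=\begin{pmatrix}0&1\\V&0\end{pmatrix}dw .
\]
Up to a constant, Goldman's form is $\int\tr(\delta_1B\wedge\delta_2B)$, computed with representatives that vanish near the marked points.

We realize the nearby curves of a chart on one smooth surface.
Outside annuli around the circles $c_a$ and inside the necks, we keep the complex coordinates fixed.
On such an annulus we use the coordinate $w+s\chi$.
Here $\chi$ is a smooth function passing from $0$ to $1$ across the annulus, and $s$ is the increment of $s_a$ or of $\log t_j$.

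Where the coordinates are fixed, $\delta B$ is of type $(1,0)$, so the integrand vanishes.
On an annulus,
\[
\delta B=\begin{pmatrix}0&0\\ \delta V+\chi V'\delta s&0\end{pmatrix}dw+\begin{pmatrix}0&1\\V&0\end{pmatrix}\delta s\,d\chi ,
\]
where $\delta V$ is the variation at fixed $w$ and is holomorphic.
Therefore
\[
\tr(\delta_1B\wedge\delta_2B)=(\delta_1V\,\delta_2s-\delta_2V\,\delta_1s)\,dw\wedge d\chi .
\]
The integral over the annulus is $\pm(dP\wedge ds)(\delta_1,\delta_2)$ with $P=\oint V\,dw$.
On a neck, $P=2\pi i\kappa_j$.

It remains to make the variations vanish near the marked points.
There the structure is isomorphic to a fixed model $z^{\theta_i}$ or $z^2$, by a coordinate change that we may normalize to be tangent to the identity.
So $\delta_kB$ is the covariant derivative of the infinitesimal gauge transformation induced by a holomorphic vector field $v_k=O(z^2)\,\partial_z$.
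The upper right entry of this gauge transformation is $\pm v_k$.
Cutting it off changes the integral by a multiple of the residue of $v_1\,\delta_2V$.
This residue is zero, since $\delta_2V=O(z^{-1})$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem-connected}]
Let $Z$ be the solution set of \eqref{eq-apparent} over $M_{g,d}$.
We show that $Z$ is irreducible over every small ball $U\subset M_{g,d}$.

Over $U$, use as fibre coordinates the residues $\nu_1,\dots,\nu_d$ and a holomorphic quadratic differential $q$.
The equations become
\[
\nu_j^2=q(x_j)+L_j(\nu),\qquad j=1,\dots,d,
\]
where the $L_j$ are affine functions independent of $q$.
Hence $Z|_U$ is finite over $U\times\C^{3g-3}$, with at most $2^d$ points in each fibre.
It is cut out by $d$ equations, so each of its irreducible components surjects onto $U\times\C^{3g-3}$.

Fix a point of $U$ at which the functionals $q\mapsto q(x_j)$ are non-zero and pairwise non-proportional.
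Let $q=R^2\varphi$, with all $\varphi(x_j)\neq0$ and $R$ large.
There are then $2^d$ simple solutions, with $\nu_j\sim\pm R\sqrt{\varphi(x_j)}$, and every component contains one of them.
A small loop of $\varphi$ around a generic point of the hyperplane $\varphi(x_j)=0$ changes the $j$-th sign and no other.
So all these solutions lie on one component.

Thus $Z$ is irreducible.
The non-empty set $\cP$ is the complement in $Z$ of the analytic subset where the holonomy is not Zariski dense.
It is therefore connected.
\end{proof}

\end{document}
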